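# The Einstein moduli space near a 3-Sasakian 7-manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Coevering constructed infinitesimal Einstein deformations of 3-Sasakian 7-manifolds that preserve two, one or none of the three Killing spinors. He left open whether the last two kinds are integrable. We show that his deformations span all infinitesimal Einstein deformations, that the second order obstruction vanishes, and that generic deformations of the last two kinds are obstructed at third order. It follows that the Einstein premoduli space is either a point or singular. When the twistor space has one modulus, every nearby Einstein metric is Sasaki–Einstein.

## 1. Introduction

Let $(M,g)$ be a compact connected 3-Sasakian 7-manifold, so that $\mathrm{Ric}=6g$. The Reeb fields generate an isometric action of $G=\mathrm{Sp}(1)$. Let $Z$ be the twistor orbifold and put
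$$d=\dim_{\mathbb C}H^1(Z,\Theta_Z).$$
Let $\varepsilon$ be the space of infinitesimal Einstein deformations, that is, the transverse traceless (TT) tensors in the kernel of $\Delta_E=\Delta_L-12$. An element of $\varepsilon$ is *integrable* if it is tangent to a path of Einstein metrics. It is *integrable to order $k$* if it is tangent to a path with $\mathrm{Ric}(g_t)-6g_t=O(t^{k+1})$.

### Known results

Pedersen and Poon [PP] proved that $g$ is rigid among 3-Sasakian metrics. Van Coevering [vC, Theorems 2 and 3, Corollary 4] proved the following.

* If $d>0$, there are elements of $\varepsilon$ preserving two, one and no Killing spinors.
* If $M$ is toric, his deformations preserving two Killing spinors integrate to Sasaki–Einstein metrics.
* If $d>0$, then either $g$ has Einstein deformations preserving no Killing spinor, or the Einstein premoduli space is singular.

He states that the integrability of the deformations preserving one or no Killing spinor is unknown. There are infinitely many toric examples for each $b_2\ge1$ [BGMR], and they have $d=b_2-1$ [vC, Lemma 4.6].

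The deformation theory of nearly parallel $G_2$-structures was developed to first order in [AS] and to second order in [NS1, DS]. Nagy and Semmelmann [NS2] determined the infinitesimal deformations of the *squashed* Einstein metric on $M$. Second order Einstein obstructions are studied in [NS3], and third order obstructions for negative Kähler–Einstein metrics in [Na]. For the 3-Sasakian metric itself, the results of [vC] are to my knowledge the best known.

### New results

**Theorem A.** There is a real vector space $V$ of dimension $d$ and a natural isomorphism $\varepsilon\cong\mathbb R^{3\times3}\otimes V$. The deformations preserving a given nonzero real Killing spinor form a subspace of dimension $5d$. Every element of $\varepsilon$ is integrable to second order.

**Theorem B.** Suppose $d>0$.

1. If $h=A\otimes\alpha$ preserves at most a one-dimensional space of Killing spinors, then $h$ is not integrable to third order.
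2. The elements that are not integrable to third order form an open dense subset of $\varepsilon$. They also form an open dense subset of each $5d$-dimensional subspace in Theorem A.
3. The Einstein premoduli space is singular at $g$: it is not a $C^1$ submanifold there.

**Theorem C.** Let $g'$ be an Einstein metric sufficiently close to $g$.

1. If $g'$ is $G$-invariant, or if $d=0$, then $g'$ is isometric to a multiple of $g$.
2. If $d=1$, then up to scale and isometry $g'$ belongs to van Coevering's Sasaki–Einstein family. Moreover, a nonzero element of $\varepsilon$ is integrable if and only if it preserves two Killing spinors.

Thus in dimension seven the singular alternative of [vC] always occurs. For the infinitely many toric manifolds with $b_2=2$, Theorem C determines all nearby Einstein metrics and answers the integrability question completely. For $d\ge2$ we do not decide the integrability of every indecomposable tensor.

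The main step is an explicit formula, Theorem 9, for the quartic term of the reduced Einstein–Hilbert functional on decomposable tensors.

## 2. Conventions and quoted results

If $g$ has constant curvature, then $\varepsilon=0$, $d=0$ and $g$ is rigid. We exclude this case. By the theorems of Gallot and Berger, the cone $\bar M=\mathbb R_+\times M$ then has holonomy $\mathrm{Sp}(2)$.

Let $I_1,I_2,I_3$ be the complex structures of $\bar M$. Put $R=r\partial_r$ and $\xi_a=I_aR$, and let $\eta_a$ be the dual 1-forms on $M$. The $I_a$ span the parallel skew endomorphisms of $\bar M$. Hence every Killing field of $M$ is the sum of an element of $\operatorname{span}(\xi_a)$ and a triholomorphic field. Triholomorphic Killing fields of $M$ are $G$-invariant.

We identify $\operatorname{span}(\xi_a)$ with $\mathbb R^3$ by $\xi_a=e_a$. The real Killing spinors form an isomorphic $G$-module, which we also identify with $\mathbb R^3$.

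Let $H=\bigcap\ker\eta_a$, and let $d_H$ be the horizontal part of the exterior derivative. The forms $\omega_a=g(I_a\cdot,\cdot)|_H=\frac12d\eta_a|_H$ frame $\Lambda^+H^*$. The orbifold $N=M/G$ is Einstein, with scalar curvature $48$ and $W^+=0$. The connection $(\eta_a)$ is the Levi-Civita connection of $\Lambda^+N$. We identify 2-tensors with endomorphisms, and write $(\cdot,\cdot)$ for $L^2$ products on $M$.

Following Wang [Wa] and [vC], $h\in\varepsilon$ *preserves* the Killing spinor $v$ if $(h,0)$ solves the Killing spinor equation linearised in the metric and the spinor. This condition has the form $\mathsf L(h,v)=0$, where $\mathsf L$ is bilinear and $G$-equivariant. Put $K_v=\{h\in\varepsilon:\mathsf L(h,v)=0\}$.

For a unit vector $\xi\in\mathbb R^3$, let $\mathcal S_\xi\subset\varepsilon$ consist of the tensors that are basic and anti-Hermitian for the Sasakian structure with Reeb field $\xi$. We use the following results.

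* **(V1)** $\mathcal S_\xi\cong H^1(Z,\Theta_Z)$ [vC, Corollary 2.5 and the proof of Lemma 2.6].
* **(V2)** A nonzero $h\in\mathcal S_\xi$ preserves exactly the spinors in $\xi^\perp$ [vC, Proposition 2.11].
* **(V3)** Each $h\in\mathcal S_\xi$ is tangent to a path of Sasakian metrics with Reeb field $\xi$ [vC, Propositions 2.1, 2.2 and the proof of Corollary 3.2]. Call $h$ *real* if it is fixed by a half-turn about an axis perpendicular to $\xi$. For real $h$, the path can be chosen Sasaki–Einstein [vC, Theorem 3.3].
* **(V4)** If a maximal torus of Sasakian automorphisms acts trivially on $\mathcal S_\xi$, there is a smooth family of Sasaki–Einstein metrics $g+z+O(|z|^2)$, parametrised by small $z\in\mathcal S_\xi$ [vC, Corollary 3.2].

## 3. The infinitesimal deformations

We first recall some facts about the Ricci-flat cone over any compact 7-manifold with $\mathrm{Ric}=6g$. A tensor $T$ on the cone has *degree* $\nu$ if $\nabla_RT=\nu T$, and is *harmonic* if $\Delta_LT=0$. The operator $\Delta_L$ commutes with parallel bundle maps, with the divergence of 2-tensors, and with the covariant derivative of functions and 1-forms.

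* **(C1)** On 1-forms, and on $(2,0)$-forms if the cone is Kähler, $\Delta_L=\nabla^*\nabla$. For a harmonic form $T$ of either kind, integration over the link gives $\nu(\nu+6)\|T\|^2=\|\nabla^{\rm tan}T\|^2$. So harmonic $(2,0)$-forms of degree $0$ are parallel, and harmonic 1-forms of degree in $(-6,0)$ vanish. In particular, harmonic 2-tensors of degree in $[0,1)$ are divergence-free.
* **(C2)** Let $T$ be a symmetric or skew 2-tensor that is harmonic, trace-free and divergence-free. Then $T(R,\cdot)$ is harmonic and coclosed, and $T(R,R)$ is harmonic. This follows from $\nabla R=\mathrm{id}$.
* **(C3)** For a $p$-form $\gamma$ on the link, $r^s\gamma$ is coclosed and harmonic if and only if $\gamma$ is coclosed and $\Delta\gamma=s(s+6-2p)\gamma$.
* **(C4)** For a symmetric tensor $k$ on the link, $r^{2+\nu}k$ is TT and harmonic if and only if $k$ is TT and $\Delta_Ek=\nu(\nu+6)k$.

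Define $V$ to be the space of triples $\alpha=(\alpha_1,\alpha_2,\alpha_3)$ of sections of $\Lambda^-H^*$ that satisfy $d_H\alpha_a=0$ and transform under $G$ like $(\omega_1,\omega_2,\omega_3)$. Related spaces appear in [NS2]. Put $\|\alpha\|^2=\int_M\operatorname{tr}(\alpha_1^T\alpha_1)$.

**Proposition 1.** The map $A\otimes\alpha\mapsto\sum A_{ab}I_a\alpha_b$ is an isometry from $\mathbb R^{3\times3}\otimes V$ onto $\varepsilon$. It is equivariant, with $G$ acting on $A$ by conjugation. Moreover, $16$ is not an eigenvalue of the Laplacian on functions on $N$.

*Proof.* Let $k$ be a harmonic, trace-free, symmetric tensor of degree $0$ on $\bar M$. Write
$$k=k_0+\sum I_a\gamma_a,$$
where $k_0$ is symmetric, the $\gamma_a$ are skew, and all four commute with every $I_b$. The decomposition is parallel, so each piece is harmonic. The 2-form $k_0I_2$ has type $(2,0)+(0,2)$ for $I_1$, so it is parallel by (C1). Irreducibility of the holonomy gives $k_0=0$.

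By (C1)–(C3), the field $X_a=\gamma_aR$ is dual on $M$ to a coclosed 1-form with eigenvalue $12$. It is therefore Killing. Applying (C2) to $I_b\gamma_a$ gives $\operatorname{div}(I_bX_a)=0$. Since $\operatorname{div}(I_b\xi_c)=-8\delta_{bc}$, the field $X_a$ is triholomorphic, hence $G$-invariant.

Now take $k=r^2h$ with $h\in\varepsilon$. Then $\sum I_aX_a=kR=0$. Acting by $G$ gives $\sum\rho_{ab}I_bX_a=0$ for all $\rho\in\mathrm{SO}(3)$. These matrices span $\mathbb R^{3\times3}$, so every $X_a$ vanishes. Thus each $\gamma_a$ has the form $r^2\gamma$ with $\gamma$ a section of $\Lambda^-H^*$. By (C3), the conditions on $\gamma$ are $d^*\gamma=0$ and $\Delta\gamma=8\gamma$.

For any section $\gamma$ of $\Lambda^-H^*$ we have $*\gamma=-\eta_1\wedge\eta_2\wedge\eta_3\wedge\gamma$ and $\omega_a\wedge\gamma=0$. Hence $d^*\gamma=0$ if and only if $d_H\gamma=0$. In that case $d\gamma=\sum\eta_a\wedge\mathcal L_{\xi_a}\gamma$. Each $\mathcal L_{\xi_a}\gamma$ is again anti-self-dual and $d_H$-closed, and applying $d^*$ gives
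$$\Delta\gamma=-\sum\mathcal L_{\xi_a}^2\gamma .$$
This Casimir operator equals $4j(j+1)$ in spin $j$. So $\Delta\gamma=8\gamma$ means that $\gamma$ has spin $1$, and the space of such forms is $\mathbb R^3\otimes V$.

Conversely, by (C3) and (C4), any three such forms give an element $\sum I_a\gamma_a$ of $\varepsilon$. The map is an isometry by Schur orthogonality.

Finally, let $f$ be $G$-invariant with $\Delta f=16f$, and take $k=\nabla^2(r^2f)$. Then $\nabla(r^2f)=kR=\sum I_aX_a$. The left side is $G$-invariant and the right side has $G$-average zero. Hence $f=0$. ∎

We use the coordinates $A=(S,w)$ defined by
$$A=(\operatorname{tr}S)\,1-S+w_\times ,$$
where $S$ is symmetric and $w_\times x=w\times x$. Then
$$|A|^2=|S|^2+(\operatorname{tr}S)^2+2|w|^2. \tag{1}$$
The tensor $\sum I_a\gamma_a$ is anti-Hermitian for $I_1$ exactly when $\gamma_1=0$. Imposing invariance under $\xi_1$ as well, and then rotating, we find
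$$\mathcal S_\xi=\{(s\,\xi\xi^T,u\,\xi):s,u\in\mathbb R\}\otimes V. \tag{2}$$
The real elements are those with $u=0$. By (V1), $\dim V=d$. The spaces $\mathcal S_\xi$ span $\varepsilon$.

**Lemma 2.** $K_v=\{(S,w):Sv=0,\ \langle w,v\rangle=0\}\otimes V$.

*Proof.* By (V2), both $\mathsf L((xx^T,0)\otimes\alpha,v)$ and $\mathsf L((0,x)\otimes\alpha,v)$ vanish when $x\perp v$. As polynomials in $(x,v)$ they are therefore divisible by $\langle x,v\rangle$. Hence
$$\mathsf L((S,w)\otimes\alpha,v)=\mathsf L_1(Sv\otimes\alpha)+\langle w,v\rangle\,\mathsf L_0(\alpha)$$
for equivariant linear maps $\mathsf L_1$ and $\mathsf L_0$. Both are injective, by (V2) with $v=\xi$ and Schur's lemma. Their images lie in different isotypic components. ∎

In particular,
$$K_v=\sum_{\xi\perp v}\mathcal S_\xi,\qquad \mathcal S_\xi=\bigcap_{v\perp\xi}K_v. \tag{3}$$

## 4. The reduced functional

The critical points of
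$$\mathcal E(g')=\int_M(\mathrm{scal}_{g'}-30)\,dV_{g'}$$
are the metrics with $\mathrm{Ric}=6g'$. We use the standard reduction of Koiso [Ko], [Be, Chapter 12].

Every metric near $g$ is moved into the slice $g+\ker\delta_g$ by $\exp X$, for a unique small vector field $X$ orthogonal to the Killing fields. By uniqueness, this procedure takes $G$-invariant metrics to $G$-invariant metrics.

On the slice, the Hessian of $\mathcal E$ is Fredholm with kernel $\varepsilon$. The implicit function theorem gives an equivariant analytic map $\Phi(x)=g+x+O(|x|^2)$, for small $x\in\varepsilon$, such that
$$\mathcal E(\Phi(x)+y)=\mathcal E(g)+F(x)+\mathcal B(x,y),\qquad y\in\ker\delta_g\cap\varepsilon^\perp. \tag{4}$$
Here $\mathcal B$ and $\partial_y\mathcal B$ vanish at $y=0$, and $\partial^2_y\mathcal B$ is invertible. The premoduli space is the image under $\Phi$ of the critical set of $F$. Write $F=F_3+F_4+\cdots$ in homogeneous terms.

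**Lemma 3.** Let $g_t$ be a smooth path with $g_0=g$ and $\dot g_0=h\in\varepsilon$, and let $\kappa\in\varepsilon$.

(a) We have $\mathcal E(g_t)-\mathcal E(g)=t^3F_3(h)+O(t^4)$ and $d\mathcal E_{g_t}(\kappa)=t^2(\nabla F_3(h),\kappa)+O(t^3)$.

(b) If $F_3=0$ and $d\mathcal E_{g_t}=O(t^3)$, then $\mathcal E(g_t)-\mathcal E(g)=t^4F_4(h)+O(t^5)$ and $d\mathcal E_{g_t}(\kappa)=t^3(\nabla F_4(h),\kappa)+O(t^4)$.

(c) Suppose $F_3=0$ and $\mathrm{Ric}(g_t)=6g_t$. Along a sequence $t\to0$, let $k_t$ be TT for $g_t$, with $\Delta_Ek_t=\mu_tk_t$. If $k_t\to k_0\in\varepsilon$ smoothly and $\mu_t/t^2\to\mu$, then $\operatorname{Hess}F_4(h)\,k_0=-\frac\mu2k_0$.

*Proof.* Diffeomorphisms of the form $\mathrm{id}+O(t^2)$ move the path into the slice without changing the coefficients in question. So write $g_t=\Phi(x_t)+y_t$, with $x_t=th+O(t^2)$.

If $d\mathcal E_{g_t}=O(t^j)$, then $y_t=O(t^j)$, so $\mathcal B$ and $\partial_x\mathcal B$ are $O(t^{2j})$. Also $d\Phi_{x_t}\kappa=\kappa+O(t)$. Equation (4) with $j=2$ and $j=3$ gives (a) and (b).

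In (c) we have $y_t=0$. The Hessian of $\mathcal E$ at $g_t$ annihilates Lie derivatives and is block diagonal in $(x,y)$. Write $k_t=\mathcal L_{X_t}g_t+d\Phi_{x_t}x'_t+y'_t$. Then $x'_t\to k_0$, and
$$\operatorname{Hess}F(x_t)(x'_t,\kappa)=-\tfrac12\mu_t\,(k_t,d\Phi_{x_t}\kappa)_{g_t}.$$
Divide by $t^2$ and let $t\to0$. ∎

## 5. The obstruction is tangent to $K_v$

**Proposition 4.** If $h\in K_v$, then $\nabla F_3(h)\in K_v$. If $F_3=0$, then also $\nabla F_4(h)\in K_v$.

*Proof.* Let $\varphi$ be the $G_2$-structure of the unit spinor $v$, oriented so that $d\varphi=4*\varphi$. For nearby $G_2$-structures put
$$e(\varphi')=d\varphi'-4*_{\varphi'}\varphi',\qquad \mathcal H(\varphi')=\tfrac12\int\varphi'\wedge d\varphi'-12\operatorname{Vol}(\varphi').$$
This is a version of Hitchin's functional [Hi], and $d\mathcal H(\gamma)=\int\gamma\wedge e$. The linearisation $\mathcal D$ of $*e$ at $\varphi$ is therefore formally self-adjoint.

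A variation $\gamma$ of $\varphi$ is equivalent to a variation $k$ of the metric together with a variation $\dot v\perp v$ of the spinor. For trace-free $k$, let $\gamma_k\in\Omega^3_{27}$ correspond to $(k,0)$. By Schur's lemma, $k\mapsto\gamma_k$ is a homothety. On $\Omega^3_{27}$ we have $\mathcal D=*d+4$.

*Step 1: the kernel of $\mathcal D$.* The equation $\mathcal D\gamma=0$ is equivalent to the linearised Killing spinor equation, which implies the linearised Einstein equation. After subtracting a Lie derivative we may thus assume $k\in\varepsilon$. By Wang's splitting of the linearised equation ([Wa]; see [vC, Proposition 1.6]), $k\in K_v$ and $\dot v$ is a Killing spinor. Such a $\dot v$ is induced by a Reeb field. Hence
$$\ker\mathcal D=\{\mathcal L_X\varphi\}\oplus\{\gamma_k:k\in K_v\}.$$
The sum is orthogonal because elements of $K_v$ are TT.

*Step 2: the image of $\mathcal D$ on smooth forms is $(\ker\mathcal D)^\perp$.* The torsion of a $G_2$-structure is determined by $e$ and $de$. So the linearisations of the Killing spinor equation and of $\mathrm{Ric}-6g$ are differential operators applied to $\mathcal D\gamma$.

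Subtract a Lie derivative from $\gamma$ so that $\delta k=0$. The linearised Einstein operator together with this gauge condition has injective symbol. So does the Killing spinor operator acting on $\dot v$. Applying left parametrices, first for $k$ and then for $\dot v$, gives a pseudodifferential operator $\mathcal P$ with
$$\gamma-\mathcal P\mathcal D\gamma\in\ker\mathcal D\oplus E_0\quad\text{for all }\gamma,$$
where $E_0$ is a fixed finite-dimensional space of smooth forms.

The $E_0$-component is recovered linearly from $\mathcal D(\gamma-\mathcal P\mathcal D\gamma)$. After modifying $\mathcal P$ we may therefore take $E_0=0$. If $f\perp\ker\mathcal D$, then $(f,\gamma)=(f,\mathcal P\mathcal D\gamma)$ for all $\gamma$. Thus $f=\mathcal D\mathcal P^*f$.

*Step 3: comparison with $\mathcal E$.* Let $\tau_0,\dots,\tau_3$ be the torsion forms. Bryant's formula [Br] reads
$$\mathrm{scal}=12d^*\tau_1+\tfrac{21}8\tau_0^2+30|\tau_1|^2-\tfrac12|\tau_2|^2-\tfrac12|\tau_3|^2 .$$
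Since $\varphi'\wedge d\varphi'=7\tau_0\,dV$, it gives
$$\mathcal E=6\mathcal H+\int\Big(\tfrac{21}8(\tau_0-4)^2+30|\tau_1|^2-\tfrac12|\tau_2|^2-\tfrac12|\tau_3|^2\Big)dV. \tag{5}$$

Suppose $\varphi_t=\varphi+t\gamma_h+O(t^2)$ satisfies $e(\varphi_t)=t^j\psi+O(t^{j+1})$ with $j\ge2$. Diffeomorphism invariance of $\mathcal H$ gives $*\psi\perp\mathcal L_X\varphi$ for all $X$. By Steps 1 and 2, we can change $\varphi_t$ at order $t^j$ so that $*\psi=\gamma_m$ with $m\in K_v$.

Then $\psi=-\frac14d\gamma_m$ is closed and of type $27$. Modulo $t^{j+1}$ we therefore have $\tau_0=4$, $\tau_1=\tau_2=0$ and $\tau_3=t^j\gamma_m$. The derivative at $\varphi_t$ of the integral in (5), in a direction $\gamma$, is
$$-t^j(\gamma_m,\mathcal D\gamma)+O(t^{j+1})=O(t^{j+1}).$$
So the metrics $g_t$ of $\varphi_t$ satisfy
$$d\mathcal E_{g_t}=O(t^j),\qquad d\mathcal E_{g_t}(\kappa)=6t^j(\gamma_m,\gamma_\kappa)+O(t^{j+1})\quad(\kappa\in\varepsilon).$$

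Since $h\in K_v$, we can start with $j=2$. Lemma 3(a) shows that $\nabla F_3(h)$ is a positive multiple of $m$. If $F_3=0$, then $m=0$, and we repeat the argument with $j=3$ using Lemma 3(b). ∎

## 6. The Sasakian directions

**Proposition 5.** $F_3=0$.

*Proof.* Along a Sasakian path with fixed Reeb field, the volume and the total scalar curvature are determined by basic cohomology classes and are constant. So (V3) and Lemma 3(a) give $F_3=0$ on $\mathcal S_\xi$. By Proposition 4 and (3), $\nabla F_3$ maps $\mathcal S_\xi$ into itself, and hence vanishes on it. The symmetric trilinear form $T$ of $F_3$ thus satisfies $T(\mathcal S_\xi,\mathcal S_\xi,\varepsilon)=0$.

Fix $v\neq0$. For $x\in v^\perp\cong\mathbb R^2$ and $i=1,2,3$, let $h_i(x)$ be either $(xx^T,0)\otimes\alpha^i$ or $(0,x)\otimes\alpha^i$, with $\alpha^i\in V$. The polynomial $T(h_1(x),h_2(y),h_3(z))$ has degree at most two in each variable, and vanishes when two of the variables are parallel. It is therefore a constant multiple of
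$$\det(x,y)\det(y,z)\det(x,z).$$
It is also invariant under reflections of $v^\perp$, since these extend to rotations of $\mathbb R^3$. So it is zero, and $T$ vanishes on $K_v$.

Proposition 4 now gives $T(K_v,K_v,\varepsilon)=0$. Any two of the spaces $\mathcal S_\xi$ lie in a common $K_v$, and these spaces span $\varepsilon$. Hence $T=0$. ∎

For the path $\Phi(th)$ we now have $d\mathcal E=O(t^3)$. This completes the proof of **Theorem A**. The same path and Lemma 3(b) show that
$$h\text{ is integrable to third order}\iff\nabla F_4(h)=0. \tag{6}$$

**Lemma 6.** $F_4\big((s\,\xi\xi^T,u\,\xi)\otimes\alpha\big)=0$ for all $s,u\in\mathbb R$ and $\alpha\in V$.

*Proof.* Take the Sasakian path of (V3) in this direction. By Moser's argument we may fix the contact form. We obtain complex structures $J_t$ on a fixed symplectic orbifold $(Z,\omega)$, with scalar curvature $48+t^2s_2+O(t^3)$.

Let $f$ be the Hamiltonian of a Killing field $X$ of $(Z,\omega,J_0)$. The Fujiki–Donaldson moment map identity [Do] says that $\frac d{dt}\int f\,\mathrm{scal}(J_t)\,\omega^3$ is a fixed multiple of $(J_t\mathcal L_XJ_t,\dot J_t)$. So $\int fs_2\,\omega^3$ is a fixed nonzero multiple of $(J_0\mathcal L_X\dot J_0,\dot J_0)$.

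This expression is multiplied by $|z|^2$ when $\dot J_0$ is multiplied by $z\in\mathbb C$. It vanishes for the real element $(\xi\xi^T,0)\otimes\alpha$, which is tangent to a Sasaki–Einstein path. Our direction is a complex multiple of that element. Hence $s_2$ is orthogonal to all Killing potentials.

Killing potentials form the cokernel of the linearisation of scalar curvature in the Kähler potential. A Kähler potential of order $t^2$ therefore makes the scalar curvature constant modulo $t^3$. The Ricci form is then harmonic modulo $t^3$ and lies in $8[\omega]$, so the new Sasakian path is Einstein modulo $t^3$. Since $\mathcal E$ is constant along it, Lemma 3(b) gives the result. ∎

## 7. The invariant directions

The $G$-invariant elements of $\varepsilon$ are $1\otimes\alpha=\sum I_a\alpha_a$. In this section the inner product on 2-forms is half the usual one, so that the $\omega_a$ are orthonormal. Put $\Gamma_{ab}=\langle\alpha_a,\alpha_b\rangle$, a section of $\operatorname{Sym}^2\Lambda^+N$. Let $D$ be the covariant derivative on $N$, and put $\mathcal G=(D^*D+8)^{-1}$.

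**Proposition 7.** For $\alpha\neq0$,
$$F_4(1\otimes\alpha)=16(\Gamma,\mathcal G\Gamma)+8(\operatorname{tr}\Gamma,\mathcal G\operatorname{tr}\Gamma)>0 .$$

*Proof.* We construct an invariant path that is Einstein modulo $t^3$ and evaluate $\mathcal E$ on it.

*Step 1: the action on invariant metrics.* Every invariant metric has the form
$$e^{-\ell}\hat g+\sum(e^{2U})_{ab}\,\theta^a\theta^b,\qquad\ell=\operatorname{tr}U.$$
Here $\hat g$ is a metric on $N$, $\theta$ is a connection with curvature $(2\Omega^a)$, and $U$ is a symmetric endomorphism of the adjoint bundle. Put $\tilde U=U+\frac12\ell\cdot1$.

O'Neill's formula [Be, 9.37] and integration by parts give $\mathcal E=\int L\,\theta^1\wedge\theta^2\wedge\theta^3\wedge dV_{\hat g}$, where
$$L=\mathrm{scal}_{\hat g}-\mathcal K+\mathcal W-4\sum(e^{2\tilde U})_{ab}\langle\Omega^a,\Omega^b\rangle,$$
$$\mathcal K=\tfrac14\operatorname{tr}\big((e^{-2U}De^{2U})^2\big)+\tfrac12|d\ell|^2,\qquad\mathcal W=e^{-\ell}\big(4\operatorname{tr}e^{-2U}-2e^{-2\ell}\operatorname{tr}e^{4U}-30\big).$$
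In these formulas $D$ is defined by $\theta$. The first two terms in the last bracket are the scalar curvature of the fibre. Up to cubic terms,
$$\mathcal K=\langle DU,D\tilde U\rangle,\qquad\mathcal W=-24+20\ell-8\langle U,\tilde U\rangle,\qquad4\operatorname{tr}(e^{2\tilde U}-1)=20\ell+8|\tilde U|^2. \tag{7}$$

*Step 2: the path.* For $\hat g$ near $g_N$, the symmetric isometry between the two metrics carries $(\omega_a)$ to an orthonormal frame $(\sigma_a)$ of $\Lambda^+_{\hat g}$. Take $\theta$ to be the Levi-Civita connection of $\Lambda^+_{\hat g}$. It is characterised by $d_\theta\sigma=0$; see [FKP]. Its curvature is
$$\Omega^a=\sum P_{ab}\sigma_b+\Omega^a_-,\qquad4P=W^++\tfrac1{12}\mathrm{scal}_{\hat g}.$$
The trace-free Ricci tensor of $\hat g$ is a universal multiple of $\sum\sigma_a\circ\Omega_-^a$. Put $X_{ab}=\langle\Omega_-^a,\Omega_-^b\rangle$.

Let $\hat g_t=g_N+th+t^2k$, where $h=\sum I_a\alpha_a$. Then $\dot\sigma_a=\frac12(hI_a+I_ah)=-\alpha_a$. Since $d_H\alpha_a=0$, we get $\dot\theta=0$. Therefore
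$$P=1+O(t^2),\qquad\Omega^a_-=t\alpha_a+O(t^2),\qquad X=t^2\Gamma+O(t^3).$$

The $t^2$-coefficient of $P$ can be prescribed by the choice of $k$. Indeed, the linearisation of $W^+$ is surjective at an anti-self-dual Einstein metric of positive scalar curvature. This is the standard vanishing of the second cohomology of the anti-self-dual deformation complex. Its proof by the Weitzenböck formula of [It] applies to compact orbifolds. A conformal variation $fg_N$ preserves $W^+=0$ and changes the scalar curvature by $3(\Delta-16)f$. This operator is invertible by Proposition 1.

Set $u=-4\mathcal G\Gamma$ and $U=t^2u$, and choose $k$ so that
$$P=1-\tilde U+O(t^3). \tag{8}$$
This defines an invariant path $g_t$ with $\dot g_0=h$.

*Step 3: the path is critical modulo $t^3$.* The gradient of $\mathcal E$ at an invariant metric is invariant. So it suffices to check the four Euler–Lagrange equations of $L$.

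* The equation for $\theta$ is $d_\theta(e^{2\tilde U}*\Omega)=0$, up to terms quadratic in $U$. By (8), $e^{2\tilde U}*\Omega=2\sigma-\Omega+O(t^3)$. Both $\sigma$ and $\Omega$ are $d_\theta$-closed.
* The equation for the conformal factor of $\hat g$ is $\mathrm{scal}_{\hat g}-\mathcal K+2\mathcal W=0$. It holds modulo $t^3$ by (7), since $\mathrm{scal}_{\hat g}=16\operatorname{tr}P=48-40\ell+O(t^3)$.
* Modulo $t^3$, the trace-free equation for $\hat g$ contains only the trace-free Ricci tensor and the Yang–Mills stress tensor. It therefore reads $c_0\sum\sigma_a\circ\Omega_-^a=0$ for a constant $c_0$. The coefficient of $t$ on the left is $c_0h$. This vanishes because $h\in\varepsilon$, so $c_0=0$.
* By (7), the equation for $U$ is, modulo $t^3$,
$$(D^*D+8)U+8\tilde U+4(P^2+X-1)=0.$$
By (8) it reduces to $(D^*D+8)u=-4\Gamma$, which is the definition of $u$.

*Step 4: the value of $\mathcal E$.* By Chern–Weil theory, the integral of $4\operatorname{tr}(P^2-X)$ is independent of $t$. It equals $12\operatorname{Vol}(g)=\mathcal E(g)$. By (7),
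$$L-4\operatorname{tr}(P^2-X)=-\langle DU,D\tilde U\rangle-8\langle U,\tilde U\rangle-8|P-1+\tilde U|^2-8\langle\tilde U,X\rangle+O(t^6).$$
Using (8) and the equation for $u$, we obtain
$$\mathcal E(g_t)-\mathcal E(g)=-4t^4\big(u+\tfrac12(\operatorname{tr}u)1,\ \Gamma\big)+O(t^5).$$
Lemma 3(b) gives the stated formula. It is positive because $\mathcal G$ is a positive operator and $\Gamma\ne0$. ∎

## 8. An eigenvalue produced by symmetry breaking

Along a Sasaki–Einstein deformation, two of the three Reeb fields cease to be Killing. We use this to produce a small nonzero eigenvalue of $\Delta_E$. The argument is modelled on the Higgs mechanism in Kaluza–Klein theory. Write $\mathrm{Vol}=\operatorname{Vol}(M,g)$.

**Proposition 8.** Let $\|\alpha\|=1$ and $h=(e_1e_1^T,0)\otimes\alpha$. Then $\operatorname{Hess}F_4(h)$ has an eigenvector with eigenvalue $-3/(2\mathrm{Vol})$ in
$$E_1=\{(e_1x^T+xe_1^T,\,y)\otimes\alpha:\ x,y\perp e_1\}.$$

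*Proof.* Let $g_t$ be the Sasaki–Einstein path of (V3), with Reeb field $\xi_1$. Say that a complex tensor has *weight two* if $\mathcal L_{\xi_1}$ acts on it by $2i$.

*Functions.* Functions of weight two are sections of a positive line orbibundle $L_t$ over the Fano orbifold $Z_t$. On them, $\Delta-16$ is a positive multiple of $\bar\partial^*\bar\partial$. By Kodaira vanishing, $\dim H^0(Z_t,L_t)=\chi(Z_t,L_t)$ is constant. So there is a fixed neighbourhood of $16$ that contains no other eigenvalue on functions of weight two, for all small $t$.

*One-forms.* The Killing fields of $g$ of weight two are the multiples of $\zeta=\xi_2+i\xi_3$. So $12$ is a simple eigenvalue on coclosed 1-forms of weight two. It continues smoothly to a simple eigenvalue $\lambda_t$ for $g_t$, with eigenform $\beta_t$ dual to a vector field $Y_t$, where $Y_0=\zeta$. Bochner's formula gives
$$\delta_{g_t}\mathcal L_{Y_t}g_t=(\lambda_t-12)\beta_t,\qquad(\lambda_t-12)\|\beta_t\|^2=\tfrac12\|\mathcal L_{Y_t}g_t\|^2.$$
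We have $\mathcal L_{Y_t}g_t=t(\mathcal L_\zeta h+\mathcal L_{\dot Y_0}g)+O(t^2)$. The second identity gives $\lambda_t-12=O(t^2)$. The first then shows that $\mathcal L_{\dot Y_0}g$ is divergence-free, so it vanishes.

The matrix $A$ of $h$ is $1-e_1e_1^T$. The matrix of $\mathcal L_\zeta h$ is therefore $2i(e_1\zeta^T+\zeta e_1^T)$, which has squared norm $16$. Since $\|\zeta\|^2=2\mathrm{Vol}$,
$$\lambda_t=12+4t^2/\mathrm{Vol}+O(t^3).$$
Define $\nu$ near $0$ by $(2+\nu)(6+\nu)=\lambda_t$. Then $\nu=t^2/(2\mathrm{Vol})+O(t^3)$, which is positive for small $t\ne0$.

*Symmetric tensors.* By (C3), the form $r^{2+\nu}\beta_t$ is harmonic and coclosed on the Ricci-flat Kähler cone of $g_t$. Twice its symmetrised covariant derivative is
$$k=r^{2+\nu}\mathcal L_{Y_t}g_t+\nu r^{1+\nu}(dr\otimes\beta_t+\beta_t\otimes dr).$$
The Hermitian and anti-Hermitian parts $k^\pm$ of $k$ are harmonic and trace-free, of degree $\nu$ and weight two. They are divergence-free by (C1). As $t\to0$, the tensors $k^+/t$ and $k^-/t$ converge to the independent elements of $E_1\otimes\mathbb C$ with matrices $2ie_1\zeta^T$ and $2i\zeta e_1^T$.

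By (C2), the functions $k^\pm(R,R)$ are harmonic of degree $2+\nu$. On the link they have eigenvalue $(2+\nu)(8+\nu)$, which is close to but different from $16$. So they vanish. By (C2) and (C3), the forms $k^\pm(R,\cdot)$ then restrict to coclosed $\lambda_t$-eigenforms. They are therefore multiples of $r^{2+\nu}\beta_t$.

It follows that some combination $(c_+k^++c_-k^-)/t$ with $|c_+|^2+|c_-|^2=1$ annihilates $R$. By (C4), its restriction to $M$ is a TT eigentensor of $\Delta_E$ for $g_t$, with eigenvalue
$$\nu(\nu+6)=3t^2/\mathrm{Vol}+O(t^3).$$
A subsequence converges to a nonzero element of $E_1\otimes\mathbb C$. Apply Lemma 3(c) to the real and imaginary parts. ∎

## 9. The quartic term

Let $\operatorname{adj}S$ be the adjugate of $S$, and define
$$p(S)=2|\operatorname{adj}S|^2+(\operatorname{tr}\operatorname{adj}S)^2,$$
$$q(S,w)=\big(2|S|^2+(\operatorname{tr}S)^2\big)|w|^2-2(\operatorname{tr}S)\langle Sw,w\rangle-|Sw|^2 .$$
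For $S=\begin{pmatrix}s&x^T\\x&S'\end{pmatrix}$ and $w=ue_1$, direct expansion gives
$$q=u^2\big(3|x|^2+2|S'|^2+(\operatorname{tr}S')^2\big). \tag{9}$$
So $p$ and $q$ are nonnegative, and their common zero set is the cone
$$\mathcal C=\{(s\,\xi\xi^T,u\,\xi):|\xi|=1,\ s,u\in\mathbb R\}.$$
By Lemma 2, a nonzero $A\otimes\alpha$ preserves two independent Killing spinors exactly when $A\in\mathcal C$.

**Theorem 9.** For $\|\alpha\|=1$,
$$F_4\big((S,w)\otimes\alpha\big)=b\,p(S)-c\,q(S,w),$$
where
$$b=\tfrac{128}{15}\big[2(\Gamma,\mathcal G\Gamma)+(\operatorname{tr}\Gamma,\mathcal G\operatorname{tr}\Gamma)\big]>0,\qquad c=\frac1{2\mathrm{Vol}}>0.$$

*Proof.* The left side is an $\mathrm{SO}(3)$-invariant quartic $Q(S,w)$. For diagonal $S$, invariance under the diagonal matrices in $\mathrm{SO}(3)$ forces its part odd in $w$ to be $w_1w_2w_3$ times a linear function of the eigenvalues. That function must be alternating, so it is zero.

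Thus $Q$ is $\mathrm O(3)$-invariant. Let $s_1,s_2,s_3$ be the elementary symmetric functions of $S$. By classical invariant theory,
$$\begin{aligned}Q={}&a_1s_1^4+a_2s_1^2s_2+a_3s_2^2+a_4s_1s_3\\&+b_1|S|^2|w|^2+b_2s_1^2|w|^2+b_3s_1\langle Sw,w\rangle+b_4|Sw|^2+b_5|w|^4 .\end{aligned}$$
Lemma 6 gives $a_1=b_5=0$ and $b_1+b_2+b_3+b_4=0$.

By (1) and Lemma 2, the element $(\operatorname{diag}(1,1,-3),0)\otimes\alpha$ is orthogonal to $K_{e_3}$. By Proposition 4, the derivative of $Q$ in this direction vanishes whenever $Se_3=0$ and $w_3=0$. At such points the derivatives of $s_1,s_2,s_3$ are $-1,-2s_1,-3s_2$. Hence
$$-2a_2s_1^3-(2a_2+4a_3+3a_4)s_1s_2+(2b_1-2b_2+b_3)s_1|w|^2+(2b_4-b_3)\langle Sw,w\rangle=0 .$$
All four coefficients must vanish. So there are constants $b$ and $c$ with
$$(a_2,a_3,a_4)=b\,(0,3,-4),\qquad(b_1,b_2,b_3,b_4)=-c\,(2,1,-2,-1).$$
Since $p=3s_2^2-4s_1s_3$, this says that $Q=bp-cq$.

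The matrix $A=1$ corresponds to $S=\frac12\cdot1$ and $w=0$, where $p=\frac{15}{16}$. Proposition 7 now gives $b$.

At $(e_1e_1^T,0)$, the Hessian of $Q$ on $E_1$ is $-6c|y|^2$. The squared norm on $E_1$ is $2|x|^2+2|y|^2$. So the eigenvalues are $0$ and $-3c$, and Proposition 8 gives $c$. ∎

Consider the vector field $\mathcal X=\frac14S\cdot\partial_S-\frac34w\cdot\partial_w$. It is tangent to $\mathcal C$, and by homogeneity
$$\mathcal XQ=bp+cq. \tag{10}$$
The right side is positive outside $\mathcal C$.

## 10. Proofs of Theorems B and C

**Proof of Theorem B.** Suppose $h=A\otimes\alpha$ preserves at most a line of Killing spinors. Then $A\notin\mathcal C$, so $\nabla F_4(h)\neq0$ by (10). Part 1 follows from (6).

The zero set of $\nabla F_4$ is algebraic. By part 1 and Lemma 2, it contains no $K_v$. This proves part 2.

Suppose the critical set of $F$ were a $C^1$ submanifold near $0$. Since $\nabla F=\nabla F_4+O(|x|^4)$, the map $\nabla F_4$ would vanish on its tangent space. By (V3), that space contains the three real elements $(e_ae_a^T,0)\otimes\alpha$, and hence their sum. For $\alpha\ne0$, the gradient $\nabla F_4$ is nonzero at the sum by (10). This contradiction proves part 3. ∎

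**Proof of Theorem C(1).** If $d=0$, then $\varepsilon=0$ and the premoduli space is a point. In general, a nearby invariant Einstein metric, once rescaled and moved into the slice, equals $\Phi(x)$ for a critical point $x=1\otimes\alpha$ of $F$. By Proposition 7, there is a constant $c_1>0$ such that, for all small invariant $x$,
$$dF_x(x)=4F_4(x)+O(|x|^5)\ge c_1|x|^4 .$$
Hence $x=0$. ∎

**Proof of Theorem C(2).** Let $d=1$, and identify $\varepsilon$ with $\mathbb R^{3\times3}$ using a unit vector of $V$. Triholomorphic Killing fields act skew-symmetrically on the line $V$, hence trivially. So (V4) applies, and every element of $\mathcal C$ is integrable. Together with Theorem B(1), this proves the statement about integrability.

Moving the family of (V4) into the slice gives a smooth map $x(z)=z+O(|z|^2)$ from a ball in $\mathcal S_{e_1}$ into the critical set of $F$. Let $\Sigma$ be the $G$-orbit of its image. Then $F$ and $dF$ vanish on $\Sigma$. We must show that every small critical point lies in $\Sigma$.

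The set $\mathcal C\setminus0$ is a smooth submanifold of dimension $4$ and codimension $5$. The function $bp+cq$ has positive definite Hessian normal to it. To see this, consider a point $(se_1e_1^T,ue_1)\neq0$. If $u\ne0$, the claim follows from (9), with normal variables $(x,S')$. If $u=0$, take normal variables $(S',y)$, where $y$ is the part of $w$ perpendicular to $e_1$. The quadratic part of $bp+cq$ in these variables is
$$s^2\big(2b|S'|^2+b(\operatorname{tr}S')^2+3c|y|^2\big),$$
which is positive definite.

Suppose there are critical points $x_n\to0$ outside $\Sigma$, and put $r_n=|x_n|$. After passing to a subsequence, $x_n/r_n\to x_\infty$ with $\nabla F_4(x_\infty)=0$. By (10), $x_\infty\in\mathcal C\setminus0$. After a rotation we may assume $x_\infty\in\mathcal S_{e_1}$.

For small $\xi\perp e_1$, regarded as an element of the Lie algebra of $G$, and $z\in\mathcal S_{e_1}$ near $x_\infty$, consider the maps
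$$(\xi,z)\longmapsto\exp(\xi)\cdot x(rz)/r .$$
They depend smoothly on $r$, and at $r=0$ they give a chart of $\mathcal C$ near $x_\infty$. So there are local diffeomorphisms $\Psi_r$ near $x_\infty$, smooth in $r$, with $\Psi_0=\mathrm{id}$ and $r\Psi_r(\mathcal C)\subset\Sigma$.

The functions $f_r=r^{-4}F(r\Psi_r(\cdot))$ converge smoothly to $Q$ as $r\to0$. They vanish on $\mathcal C$ together with their differentials. Since $\mathcal X$ is tangent to $\mathcal C$, the same is true of $\mathcal Xf_r$. By (10), $\mathcal Xf_r\to bp+cq$ smoothly. Positivity of the normal Hessian now gives a fixed neighbourhood of $x_\infty$ in which $\mathcal Xf_r>0$ off $\mathcal C$, for all small $r$.

The point $\Psi_{r_n}^{-1}(x_n/r_n)$ is critical for $f_{r_n}$, so it lies in $\mathcal C$ for large $n$. Thus $x_n\in\Sigma$, a contradiction. ∎

## References

* [AS] B. Alexandrov, U. Semmelmann, *Deformations of nearly parallel $G_2$-structures*, arXiv:1101.2143.
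* [Be] A. Besse, *Einstein Manifolds*, Springer, 1987.
* [BGMR] C. Boyer, K. Galicki, B. Mann, E. Rees, *Compact 3-Sasakian 7-manifolds with arbitrary second Betti number*, Invent. Math. 131 (1998).
* [Br] R. Bryant, *Some remarks on $G_2$-structures*, arXiv:math/0305124.
* [Do] S. Donaldson, *Remarks on gauge theory, complex geometry and 4-manifold topology*, Fields Medallists' Lectures, World Scientific, 1997.
* [DS] S. Dwivedi, R. Singhal, *Deformation theory of nearly $G_2$ manifolds*, arXiv:2007.02497.
* [FKP] J. Fine, K. Krasnov, D. Panov, *A gauge theoretic approach to Einstein 4-manifolds*, arXiv:1312.2831.
* [Hi] N. Hitchin, *Stable forms and special metrics*, arXiv:math/0107101.
* [It] M. Itoh, *The Weitzenböck formula for the Bach operator*, Nagoya Math. J. 137 (1995).
* [Ko] N. Koiso, *Einstein metrics and complex structures*, Invent. Math. 73 (1983).
* [Na] P.-A. Nagy, *Third order Einstein deformations for Kähler–Einstein metrics*, arXiv:2606.04501.
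* [NS1] P.-A. Nagy, U. Semmelmann, *Deformations of nearly $G_2$-structures*, arXiv:2007.01657.
* [NS2] P.-A. Nagy, U. Semmelmann, *The $G_2$ geometry of 3-Sasaki structures*, arXiv:2101.04494.
* [NS3] P.-A. Nagy, U. Semmelmann, *Second order Einstein deformations*, arXiv:2305.07391.
* [PP] H. Pedersen, Y. S. Poon, *A note on rigidity of 3-Sasakian manifolds*, Proc. Amer. Math. Soc. 127 (1999).
* [vC] C. van Coevering, *Deformations of Killing spinors on Sasakian and 3-Sasakian manifolds*, arXiv:1301.3479 (version dated March 26, 2015).
* [Wa] M. Wang, *Preserving parallel spinors under metric deformations*, Indiana Univ. Math. J. 40 (1991).
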